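\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\csum}[1]{\langle #1\rangle}

\title{A New Exponent for Gauss Sums over Subgroups of Medium Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shkredov showed that exponential sums over a multiplicative subgroup $\Gamma\le\F_p^\ast$ of order $t\le p^{2/3}$ are at most $p^{1/6}t^{1/2}$, up to a logarithmic factor. We gain a power of $p$ over this estimate whenever $t=p^{\kappa}$ with $3/5<\kappa<2/3$. In the same range we improve the known bounds for the additive energy and the sumset of $\Gamma$. The proof replaces one copy of $\Gamma$ in the energy by a nonnegative majorant built from the large spectrum of $\Gamma$ itself. We construct two such majorants, one suited to a heavy spectrum and one to a light spectrum, and control their Fourier transforms by the Szemer\'edi--Trotter theorem over prime fields. In particular,
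\[
p^{5/8}\log p\le t\le p^{2/3}
\quad\Longrightarrow\quad
\max_{a\ne0}\Bigl|\sum_{x\in\Gamma}e^{2\pi iax/p}\Bigr|\ll p^{1/10}t^{3/5},
\qquad
\abs{\Gamma\pm\Gamma}\gg p^{1/2}t^{3/4}.
\]
\end{abstract}

\section{Introduction}

Let $p$ be a prime and $e_p(x)=e^{2\pi ix/p}$. For a subgroup $\Gamma\le\F_p^\ast$ of order $t$, put
\[
M(\Gamma)=\max_{a\in\F_p^\ast}\Bigl|\sum_{x\in\Gamma}e_p(ax)\Bigr|,
\qquad
E(\Gamma)=\#\{(x_1,\ldots,x_4)\in\Gamma^4:x_1+x_2=x_3+x_4\}.
\]
If $\Gamma$ has index $n$, then the Gauss sum of degree $n$ is
\[
G_n(a)=\sum_{x\in\F_p}e_p(ax^n)=1+n\sum_{x\in\Gamma}e_p(ax),
\]
so estimating $M(\Gamma)$ is the same problem as estimating $G_n$. The classical bound is $M(\Gamma)\le p^{1/2}$, and a conjecture of Montgomery, Vaughan, and Wooley \cite{MVW} predicts $M(\Gamma)\ll(t\log p)^{1/2}$. Shparlinski \cite{Shparlinski} obtained nontrivial estimates for some subgroups smaller than $p^{1/2}$. Bourgain, Glibichuk, and Konyagin \cite{BGK} later proved a power saving for all $t\ge p^{\delta}$, with $\delta>0$ fixed.

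For subgroups of medium size, the known improvements of the classical bound begin at $t=p^{2/3}$. They are conveniently measured by
\[
\beta=\frac{t^3}{p^2}.
\]
Using Stepanov's method, Heath-Brown and Konyagin \cite{HBK} proved that, for $t\le p^{2/3}$,
\[
M(\Gamma)\ll p^{1/4}t^{3/8}=p^{1/2}\beta^{1/8},
\qquad
E(\Gamma)\ll t^{5/2}=pt\,\beta^{1/2}.
\]
It follows that $\abs{\Gamma\pm\Gamma}\gg t^{3/2}$. Cochrane, Cochrane, and Spencer \cite{CCS} recently extended this sumset bound to generating subgroups of arbitrary finite fields.

The next advance came from higher energies and the eigenvalue method. Shkredov \cite{ShkIneq,ShkMedium} proved that, up to logarithmic factors,
\begin{equation}\label{eq:old}
M(\Gamma)\ll p^{1/6}t^{1/2}=p^{1/2}\beta^{1/6},
\qquad
E(\Gamma)\ll p^{-1/3}t^3=pt\,\beta^{2/3}.
\end{equation}
The first estimate holds for $t\le p^{2/3}$ and the second for $p^{29/48}\le t\le p^{2/3}$. The matching sumset bound is $\abs{\Gamma\pm\Gamma}\gg p^{1/3}t$, again up to logarithms; see Schoen and Shkredov \cite{SchoenShkredov}, Shkredov and Vyugin \cite{ShkVyu}, and Hart \cite{Hart}. The energy estimates of Murphy, Rudnev, Shkredov, and Shteinikov \cite[Section~6]{MRSS} improve on the earlier ones for $t$ up to about $p^{4/7}$. To our knowledge, the exponents in \eqref{eq:old} have not been improved anywhere between $p^{3/5}$ and $p^{2/3}$.

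We improve both of them throughout this interval.

\begin{theorem}\label{thm:main}
Let $\Gamma\le\F_p^\ast$ have order $t$, where
\begin{equation}\label{eq:range}
p^{3/5}(\log p)^{6/5}\le t\le p^{2/3}.
\end{equation}
Then
\[
M(\Gamma)\ll p^{1/10}t^{3/5}+(pt)^{7/24}(\log p)^{1/4}.
\]
In particular, $M(\Gamma)\ll p^{1/2}\beta^{1/5}$ when $t\ge p^{23/37}\log p$. For every divisor $n$ of $p-1$ with $p^{1/3}\le n\le p^{14/37}/\log p$ and every $a\in\F_p^\ast$,
\[
\abs{G_n(a)}\ll n^{2/5}p^{7/10}.
\]
\end{theorem}

\begin{theorem}\label{thm:energy}
Under the hypothesis \eqref{eq:range},
\[
E(\Gamma)\ll p^{-1/2}t^{13/4}+p^{-1/12}t^{31/12}(\log p)^{1/2}.
\]
In particular, when $t\ge p^{5/8}\log p$,
\[
E(\Gamma)\ll pt\,\beta^{3/4},
\qquad
\abs{\Gamma\pm\Gamma}\gg p^{1/2}t^{3/4}.
\]
\end{theorem}

Apart from logarithms, these estimates agree with \eqref{eq:old} at $t=p^{3/5}$ and $t=p^{2/3}$, and they save a power of $p$ at every exponent in between. They do not settle the conjecture of Montgomery, Vaughan, and Wooley. Nor do they cross the threshold $p^{2/3}$, which Murphy and Petridis \cite{MurphyPetridis} discuss as an obstacle for several expansion problems. We do not improve the classical bound above this threshold, and we do not prove $\abs{\Gamma+\Gamma}\gg p$ below it.

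The proof starts from positivity. If a nonnegative function $\nu$ is at least $1$ on $\Gamma$, then replacing one copy of $\1_\Gamma$ by $\nu$ can only increase the energy. If $\nu$ has total mass $wt$ and a small Fourier transform, the new count is close to its expected value $wt^4/p$. Writing $m=p^{-1/2}M(\Gamma)$, this gives $m^4\ll\beta w$. Majorants with small Fourier coefficients are familiar from Delsarte's method \cite{Delsarte} and Green's transference principle \cite{Green}. Ours are built from the large spectrum of $\Gamma$, which is a union of cosets of $\Gamma$, an observation that also underlies \cite{BGK}.

Suppose that this spectrum carries a proportion $\alpha$ of the mass in Parseval's identity. Restrict $\widehat{\1_\Gamma}$ to the spectrum, transform back, and square: the result is a majorant with $w\approx1/\alpha$. Alternatively, restrict $\abs{\widehat{\1_\Gamma}}^2$ to the spectrum and dilate its highest coset onto $\Gamma$: the result is a majorant with $w\approx\alpha/m^2$. Since $\alpha$ can lie anywhere between $m^2$ and $1$, either construction alone gives only $m^6\ll\beta$, which is Shkredov's exponent. The better of the two always has $w\ll1/m$, and this gives $m^5\ll\beta$.

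It remains to control the Fourier transforms of the majorants. Up to a truncation error, both are additive correlations of $\Gamma$-invariant functions, so an incidence bound applies. We truncate the spectrum in such a way that a large truncation error in the second construction forces a small incidence error in the first. Section~\ref{sec:prelim} contains the incidence estimate and the majorant inequality. Section~\ref{sec:fourier} constructs the two majorants and combines them. Section~\ref{sec:mainproof} chooses the level of truncation and deduces both theorems.

\section{Preliminaries and incidence estimates}\label{sec:prelim}

The constants in $\ll$ and $\gg$ are absolute. We assume \eqref{eq:range} from now on, and we may take $p>8$, so that $t<p/2$. Put
\[
\beta=\frac{t^3}{p^2},
\qquad
\eps=\frac{t^{2/3}\log p}{p^{1/2}}.
\]
Then \eqref{eq:range} is equivalent to
\begin{equation}\label{eq:params}
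\eps^2\le\beta\le1.
\end{equation}
We also have $p^{-1/2}\le t^2p^{-3/2}\le\eps^3$.

Call $f:\F_p\to\mathbb C$ \emph{invariant} if $f(\gamma x)=f(x)$ for all $\gamma\in\Gamma$ and $x\in\F_p$. For such $f$, write
\[
\csum f=\frac1t\sum_{x\ne0}f(x),
\qquad
\norm f_q=\csum{\abs f^q}^{1/q},
\qquad
\norm f_\infty=\max_{x\ne0}\abs{f(x)}.
\]
These are the usual $\ell^q$ norms on the set of cosets $\F_p^\ast/\Gamma$. In particular, they are nonincreasing in $q$ and ignore the value at $0$. For $a\ne0$ let $f_a(x)=f(ax)$, a function with the same norms as $f$.

We use the unitary Fourier transform
\[
\widehat f(\xi)=p^{-1/2}\sum_{x\in\F_p}f(x)e_p(-\xi x),
\]
which preserves invariance. The basic objects are
\[
\sigma=\widehat{\1_\Gamma},
\qquad
m=\norm\sigma_\infty,
\qquad
s=\norm\sigma_4.
\]
By orthogonality,
\begin{equation}\label{eq:ME}
M(\Gamma)=p^{1/2}m,
\qquad
E(\Gamma)=p\sum_{\xi\in\F_p}\abs{\sigma(\xi)}^4=pt(\beta+s^4).
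\end{equation}
Parseval's identity gives $\norm\sigma_2^2=1-t/p\in(1/2,1)$. Together with H\"older's inequality, this yields
\begin{equation}\label{eq:norms}
m\le s\le\norm\sigma_3\le1,
\qquad
\norm\sigma_3^3\le s^2\le m,
\qquad
\norm\sigma_{9/2}^3\le m^{1/3}s^{8/3}.
\end{equation}

Two identities will be used below. If $f$ is invariant and $f(0)=0$, then averaging over $\Gamma$ gives
\begin{equation}\label{eq:kernel}
\widehat f(\xi)=\csum{f\sigma_\xi}\qquad(\xi\ne0).
\end{equation}
For any $f$, expanding the square gives
\begin{equation}\label{eq:square}
\widehat{\abs{\widehat f}^2}(\xi)=p^{-1/2}\sum_{x-y=\xi}\overline{f(x)}f(y).
\end{equation}

The only external input is the following theorem of Lewko \cite{Lewko}, obtained independently by Miao and Xie \cite{MiaoXie}.

\begin{lemma}[Szemer\'edi--Trotter theorem over prime fields]\label{lem:ST}
For every set $P$ of points and every set $\mathcal L$ of lines in $\F_p^2$, the number of incidences satisfies
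\[
I(P,\mathcal L)\ll(\abs P\abs{\mathcal L})^{2/3}+\abs P+\abs{\mathcal L}+\frac{\abs P\abs{\mathcal L}}p.
\]
\end{lemma}

We need a weighted consequence for invariant functions. For estimates of this kind for invariant sets, compare \cite[Corollary~5.1]{ShkVyu}. Define
\[
T(f_1,f_2,f_3)=\frac1{tp^{1/2}}\sum_{\substack{x,y,z\in\F_p^\ast\\x-y=z}}f_1(x)f_2(y)f_3(z).
\]

\begin{lemma}[Trilinear estimate]\label{lem:trilinear}
If $f_1,f_2,f_3$ are nonnegative and invariant, then
\begin{equation}\label{eq:trilinear}
T(f_1,f_2,f_3)\ll\eps\prod_{i=1}^3\norm{f_i}_{3/2}+\eps^3\prod_{i=1}^3\norm{f_i}_1.
\end{equation}
Consequently, if $f$ is nonnegative and invariant, $\norm f_1\le1$, and $a\ne0$, then
\begin{equation}\label{eq:trilinear-sigma}
T(f,f,\abs{\sigma_a}^3)\ll\eps\norm f_{3/2}^2\,m^{1/3}s^{8/3}+\eps^3s^2.
\end{equation}
\end{lemma}

\begin{proof}
First let $f_i=\1_{Q_i}$, where $Q_i\subseteq\F_p^\ast$ is a union of $k_i\ge1$ cosets, and put $k=k_1k_2k_3$. Let $N$ count the solutions of $x-y=z$ in $Q_1\times Q_2\times Q_3$. Consider the $k_1k_3t^2$ points of $Q_1\times Q_3$ and the $k_2t^2$ distinct lines
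\[
Y=\gamma X-y,
\qquad\gamma\in\Gamma,\quad y\in Q_2.
\]
Since $\gamma Q_1=Q_1$, each slope contributes exactly $N$ incidences. Lemma~\ref{lem:ST} gives
\[
tN\ll(kt^4)^{2/3}+kt^2+\frac{kt^4}p.
\]
Dividing by $t^2p^{1/2}$, we obtain
\begin{equation}\label{eq:sets}
T(\1_{Q_1},\1_{Q_2},\1_{Q_3})\ll\frac{\eps}{\log p}\,k^{2/3}+\eps^3k.
\end{equation}

Now let $f$ be nonnegative and invariant. List its values on the $n=(p-1)/t$ cosets as $v_1\ge\cdots\ge v_n$, and put $v_{n+1}=0$. On $\F_p^\ast$ we have
\[
f=\sum_{j=1}^n(v_j-v_{j+1})\1_{R_j},
\]
where $R_j$ is the union of the first $j$ cosets. Partial summation gives $\sum_j(v_j-v_{j+1})j=\norm f_1$. Since $j^{2/3}-(j-1)^{2/3}\le j^{-1/3}$, it also gives
\[
\sum_{j=1}^n(v_j-v_{j+1})j^{2/3}
\le\sum_{j=1}^nv_jj^{-1/3}
\ll\norm f_{3/2}(\log p)^{1/3},
\]
where the last step is H\"older's inequality. Decomposing each $f_i$ in this way and applying \eqref{eq:sets} term by term proves \eqref{eq:trilinear}.

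Finally, $\abs{\sigma_a}^3$ has $\ell^{3/2}$ norm $\norm\sigma_{9/2}^3$ and $\ell^1$ norm $\norm\sigma_3^3$. Thus \eqref{eq:trilinear-sigma} follows from \eqref{eq:norms}.
\end{proof}

The next lemma is the point at which positivity enters.

\begin{lemma}[Majorant inequality]\label{lem:majorant}
Let $\nu:\F_p\to[0,\infty)$ be invariant with $\nu(1)\ge1$, and put $w(\nu)=t^{-1}\sum_{x\in\F_p}\nu(x)$. Then
\[
s^4\le\beta\,w(\nu)+\csum{\abs{\widehat\nu}\abs\sigma^3}.
\]
\end{lemma}

\begin{proof}
The hypotheses imply $\nu\ge\1_\Gamma$ on all of $\F_p$. Hence
\[
E(\Gamma)
\le\sum_{x_1+x_2=x_3+x_4}\nu(x_1)\1_\Gamma(x_2)\1_\Gamma(x_3)\1_\Gamma(x_4)
=p\sum_{\xi\in\F_p}\widehat\nu(\xi)\sigma(\xi)\overline{\sigma(\xi)}^{\,2}.
\]
The frequency $\xi=0$ contributes $w(\nu)t^4/p=pt\beta w(\nu)$. The remaining frequencies contribute at most $pt\csum{\abs{\widehat\nu}\abs\sigma^3}$ in absolute value. Divide by $pt$ and use \eqref{eq:ME}.
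\end{proof}

\section{Majorants from the large spectrum}\label{sec:fourier}

In this section $\theta>0$ is a threshold, and none of the implicit constants depends on it.

\subsection*{The truncated spectrum}

Define a nonnegative invariant function $h$ by $h(0)=0$ and
\[
h(x)=\abs{\sigma(x)}\min\{\abs{\sigma(x)},\theta\}\qquad(x\ne0).
\]
Put
\[
\Lambda(\theta)=\csum{\abs\sigma h},
\qquad
\alpha(\theta)=\frac{\Lambda(\theta)}\theta
=\bigl\langle\abs\sigma^2\min\{\abs\sigma/\theta,1\}\bigr\rangle.
\]
Thus $\alpha(\theta)\in(0,1]$ is a smoothed version of the Parseval mass of the spectrum $\{\abs\sigma\ge\theta\}$. We abbreviate these quantities to $\Lambda$ and $\alpha$ when $\theta$ is fixed.

\begin{lemma}[Truncation estimates]\label{lem:truncation}
The function $\theta\mapsto\alpha(\theta)$ takes every value in $(0,1/2]$. For every $\theta>0$,
\begin{equation}\label{eq:hnorms}
\norm h_1\le1,
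\qquad
\norm h_{3/2}\le\Lambda^{2/3},
\qquad
\norm h_2^2\le\theta\Lambda,
\end{equation}
and
\begin{equation}\label{eq:hhat}
\norm{\widehat h}_4\le\Lambda\alpha^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\alpha(\theta)$ is continuous. It tends to $\norm\sigma_2^2>1/2$ as $\theta\to0$ and to $0$ as $\theta\to\infty$, which proves the first assertion.

On $\F_p^\ast$ we have $h\le\abs\sigma^2$ and $h\le\theta\abs\sigma$. Hence $h^{3/2}\le\abs\sigma h$ and $h^2\le\theta\abs\sigma h$, and \eqref{eq:hnorms} follows.

Let $\xi\ne0$. Multiplication by $\xi$ permutes $\F_p^\ast$, and $h$ is a nondecreasing function of $\abs\sigma$. By \eqref{eq:kernel} and the rearrangement inequality,
\[
\abs{\widehat h(\xi)}\le\csum{h\abs{\sigma_\xi}}\le\csum{h\abs\sigma}=\Lambda.
\]
Since $h(0)=0$, Parseval's identity gives $\norm{\widehat h}_2^2\le\norm h_2^2\le\theta\Lambda=\Lambda^2/\alpha$. Therefore
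\[
\norm{\widehat h}_4^4\le\norm{\widehat h}_\infty^2\norm{\widehat h}_2^2\le\Lambda^4/\alpha.\qedhere
\]
\end{proof}

\subsection*{A majorant for a heavy spectrum}

The first majorant has small mass when $\alpha$ is large. Its Fourier transform is under control when $\Lambda$ is large.

\begin{lemma}[First majorant]\label{lem:first}
For every $\theta>0$,
\[
s^4\ll\frac\beta\alpha
\qquad\text{or}\qquad
s^4\Lambda^2\ll\eps^3m.
\]
\end{lemma}

\begin{proof}
Let $f(0)=0$ and $f(x)=\overline{\sigma(x)}\min\{\abs{\sigma(x)},\theta\}$ for $x\ne0$. Then $f$ is invariant and $\abs f=h$. By \eqref{eq:kernel}, $\widehat f(1)=\Lambda$. Hence
\[
\nu=\Lambda^{-2}\abs{\widehat f}^2
\]
is nonnegative and invariant, with $\nu(1)=1$. Parseval's identity and \eqref{eq:hnorms} give
\[
w(\nu)=\Lambda^{-2}\norm h_2^2\le\frac\theta\Lambda=\frac1\alpha.
\]
By \eqref{eq:square},
\[
\csum{\abs{\widehat\nu}\abs\sigma^3}\le\Lambda^{-2}\,T(h,h,\abs\sigma^3).
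\]
We estimate the right side by \eqref{eq:trilinear-sigma} and \eqref{eq:hnorms}. Lemma~\ref{lem:majorant} then yields
\[
s^4\ll\frac\beta\alpha+\eps\Lambda^{-2/3}m^{1/3}s^{8/3}+\eps^3\Lambda^{-2}s^2.
\]

One of these three terms is $\gg s^4$. The first term gives the first alternative. The second gives $s^{4/3}\Lambda^{2/3}\ll\eps m^{1/3}$, whose cube is the second alternative. The third gives $s^4\Lambda^2\ll\eps^3s^2\le\eps^3m$, by \eqref{eq:norms}.
\end{proof}

Taking the threshold equal to the largest coefficient gives a comparison between $s$ and $m$, which we need for the energy estimate.

\begin{corollary}\label{cor:peak}
We have $s^4\ll\beta^{1/2}m$.
\end{corollary}

\begin{proof}
For $\theta=m$ we have $\Lambda=\norm\sigma_3^3\ge s^4/m$ and $\alpha\ge s^4/m^2$. The first alternative in Lemma~\ref{lem:first} gives $s^8\ll\beta m^2$. The second gives $s^{12}\ll\eps^3m^3$, and $\eps\le\beta^{1/2}$ by \eqref{eq:params}.
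\end{proof}

Since $m\le s$, this already recovers the exponents in \eqref{eq:old}. The improvement comes from the next construction.

\subsection*{A majorant for a light spectrum}

The second majorant has small mass when $\alpha$ is small. Its Fourier transform is under control when $\Lambda$ is small.

\begin{lemma}[Second majorant]\label{lem:second}
For every $\theta>0$,
\[
s^4m^2\ll\beta\alpha,
\qquad\text{or}\qquad
s^4m^5\ll\eps^3,
\qquad\text{or}\qquad
\Lambda\gg\alpha^{1/4}sm^2.
\]
\end{lemma}

\begin{proof}
If $\theta>m/2$, then $\min\{\abs\sigma,\theta\}\ge\abs\sigma/2$ on $\F_p^\ast$. By \eqref{eq:norms},
\[
\Lambda\ge\tfrac12\norm\sigma_3^3\ge\tfrac12sm^2.
\]
Since $\alpha\le1$, the third alternative holds. We therefore assume that $\theta\le m/2$.

\medskip
\noindent\emph{Construction and mass.}
Let $g(0)=0$ and
\[
g(x)=\abs{\sigma(x)}^2-h(x)=\abs{\sigma(x)}\max\{\abs{\sigma(x)}-\theta,0\}\qquad(x\ne0).
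\]
Choose $a\ne0$ with $\abs{\sigma(a)}=m$. Then $g(a)\ge m^2/2$, so
\[
\nu=2m^{-2}g_a
\]
is nonnegative and invariant, with $\nu(1)\ge1$. The function $g$ is supported on $\{\abs\sigma>\theta\}$, where it is at most $\abs\sigma^2$. Thus $\norm g_1\le\alpha$, and
\begin{equation}\label{eq:mass2}
w(\nu)\le\frac{2\alpha}{m^2}.
\end{equation}

\medskip
\noindent\emph{The Fourier transform.}
Since $\abs{\sigma(0)}^2=t^2/p$, the identity
\[
g=\abs\sigma^2-\frac{t^2}p\1_{\{0\}}-h
\]
holds on all of $\F_p$. The middle term has the constant Fourier transform $t^2p^{-3/2}\le\eps^3$. Applying \eqref{eq:square} to $\1_\Gamma$, we find
\[
\abs{\widehat g(\xi)}\le p^{-1/2}\#\{(x,y)\in\Gamma^2:x-y=\xi\}+\eps^3+\abs{\widehat h(\xi)}.
\]
Multiply by $\abs{\sigma_a(\xi)}^3$, sum over $\xi\ne0$, and divide by $t$. H\"older's inequality gives
\[
\csum{\abs{\widehat g}\abs{\sigma_a}^3}
\le T(\1_\Gamma,\1_\Gamma,\abs{\sigma_a}^3)+\eps^3\norm\sigma_3^3+\norm{\widehat h}_4\,s^3.
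\]
Every norm of $\1_\Gamma$ equals $1$. Hence \eqref{eq:trilinear-sigma}, \eqref{eq:norms}, and \eqref{eq:hhat} give
\begin{equation}\label{eq:error2}
\csum{\abs{\widehat g}\abs{\sigma_a}^3}
\ll\eps m^{1/3}s^{8/3}+\eps^3s^2+\Lambda\alpha^{-1/4}s^3.
\end{equation}

\medskip
\noindent\emph{The alternatives.}
We have $\widehat\nu(\xi)=2m^{-2}\widehat g(\xi/a)$, and so
\[
\csum{\abs{\widehat\nu}\abs\sigma^3}=2m^{-2}\csum{\abs{\widehat g}\abs{\sigma_a}^3}.
\]
Inserting \eqref{eq:mass2} and \eqref{eq:error2} into Lemma~\ref{lem:majorant}, we obtain
\[
s^4m^2\ll\beta\alpha+\eps m^{1/3}s^{8/3}+\eps^3s^2+\Lambda\alpha^{-1/4}s^3.
\]
One of the four terms is $\gg s^4m^2$. The first and last terms give the first and third alternatives. The second term gives $s^{4/3}m^{5/3}\ll\eps$, whose cube is the second alternative. The third term gives $s^2m^2\ll\eps^3$, which also implies the second alternative because $s,m\le1$.
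\end{proof}

The last alternative in Lemma~\ref{lem:second} is a lower bound for $\Lambda$, which is what Lemma~\ref{lem:first} requires. Combining the two lemmas eliminates $\Lambda$ and leaves one free parameter.

\begin{proposition}[Spectral alternative]\label{prop:alternative}
For every $u\in(0,1]$, at least one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item $s^4\ll\beta u^{-1}$;
\item $s^4m^2\ll\beta u$;
\item $s^4m^5\ll\eps^3$;
\item $s^6m^3\ll\eps^3u^{-1/2}$.
\end{enumerate}
The implicit constants do not depend on $u$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:truncation}, there is $\theta>0$ with $\alpha(\theta)=u/2$. Apply Lemma~\ref{lem:second} at this threshold. Its first two alternatives are (ii) and (iii), so we may assume that $\Lambda\gg u^{1/4}sm^2$. Now apply Lemma~\ref{lem:first} at the same threshold. Its first alternative is (i). Its second gives
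\[
u^{1/2}s^6m^4\ll s^4\Lambda^2\ll\eps^3m,
\]
which is (iv).
\end{proof}

\section{Proof of the main theorems}\label{sec:mainproof}

Put
\[
\omega=\left(\frac{\eps^2}\beta\right)^{3/4}.
\]
By \eqref{eq:params}, $0<\omega\le1$. We shall use the identities
\begin{equation}\label{eq:omega}
\beta\omega=\beta^{1/4}\eps^{3/2},
\qquad
\eps^3\omega^{-1/2}=\beta^{3/8}\eps^{9/4}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:alternative} with
\[
u=\max\{\beta^{1/5},\omega\},
\]
and recall that $m\le s$. In case (i) we have $m^4\ll\beta^{4/5}$. In case (ii), \eqref{eq:omega} gives
\[
m^6\ll\beta^{6/5}+\beta^{1/4}\eps^{3/2}.
\]
In cases (iii) and (iv), using $\omega\le u\le1$, we have
\[
m^9\ll\eps^3\omega^{-1/2}=\beta^{3/8}\eps^{9/4}.
\]
Thus in every case
\[
m\ll\beta^{1/5}+\beta^{1/24}\eps^{1/4}.
\]
Multiplying by $p^{1/2}$ and substituting the definitions of $\beta$ and $\eps$ gives
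\[
M(\Gamma)\ll p^{1/10}t^{3/5}+(pt)^{7/24}(\log p)^{1/4}.
\]

The first term dominates when $t\gg p^{23/37}(\log p)^{30/37}$. Suppose that $n$ divides $p-1$ and $p^{1/3}\le n\le p^{14/37}/\log p$. For large $p$, the order $t=(p-1)/n$ satisfies both this condition and \eqref{eq:range}. Hence
\[
\abs{G_n(a)}\le1+nM(\Gamma)\ll np^{1/10}(p/n)^{3/5}=n^{2/5}p^{7/10}.
\]
The finitely many remaining primes are absorbed in the implicit constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Write $\mathcal E=s^4$. Corollary~\ref{cor:peak} gives
\begin{equation}\label{eq:mlower}
m\gg\mathcal E\beta^{-1/2}.
\end{equation}
Apply Proposition~\ref{prop:alternative} with
\[
u=\max\{\beta^{1/4},\omega\}.
\]
In case (i) we have $\mathcal E\ll\beta^{3/4}$. In the other three cases, \eqref{eq:mlower} and \eqref{eq:omega} give, respectively,
\begin{align*}
\mathcal E^3&\ll\beta^2u\le\beta^{9/4}+\beta^{5/4}\eps^{3/2},\\
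\mathcal E^6&\ll\beta^{5/2}\eps^3,\\
\mathcal E^{9/2}&\ll\beta^{3/2}\eps^3\omega^{-1/2}=\beta^{15/8}\eps^{9/4}.
\end{align*}
Thus in every case
\[
\mathcal E\ll\beta^{3/4}+\beta^{5/12}\eps^{1/2}.
\]
Since $\beta\le\beta^{3/4}$, it follows from \eqref{eq:ME} that
\[
E(\Gamma)\ll pt\bigl(\beta^{3/4}+\beta^{5/12}\eps^{1/2}\bigr)
=p^{-1/2}t^{13/4}+p^{-1/12}t^{31/12}(\log p)^{1/2}.
\]

The first term dominates when $t\ge p^{5/8}(\log p)^{3/4}$. In that range the Cauchy--Schwarz inequality gives
\[
\abs{\Gamma\pm\Gamma}\ge\frac{t^4}{E(\Gamma)}\gg p^{1/2}t^{3/4}.\qedhere
\]
\end{proof}

\end{document}
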